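# A Short Proof of the Bedford–Kim Theorem on Degree Sequences of Monomial Mappings

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $A=(a_{i,j})$ be a nonsingular $k\times k$ integer matrix. It determines a dominant rational self-map of $\mathbf P^k$, the monomial map

$$f_A(x)=\Big(\prod_j x_j^{a_{1,j}},\dots,\prod_j x_j^{a_{k,j}}\Big),$$

whose $n$th iterate is $f_{A^n}$. Write $d_n=\deg(f_A^n)$; this is the number called $d_1^{(n)}$ in [BK]. The sequence $\{d_n\}$ *satisfies a linear recurrence* if there are constants $c_1,\dots,c_m$ with

$$d_n=c_1d_{n-1}+\cdots+c_md_{n-m}\tag{1.1}$$

for all $n\ge m$. Taking real parts, we may assume that the $c_j$ are real. As in [BK], $c_m$ may vanish, so it is equivalent to require (1.1) only for large $n$.

Bellon and Viallet [BV] conjectured that the degree sequences of rational maps satisfy such recurrences. In dimension 2, Diller and Favre [DF] proved this for birational maps. Hasselblatt and Propp [HP] found monomial counterexamples, including a birational one in dimension 3.

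The degree of $f_A$ is given by a formula from [HP], which we recall. Set $a_{0,j}=0$. The homogeneous coordinates of $f_A$ are $\prod_j(x_j/x_0)^{a_{i,j}}$, $0\le i\le k$. Multiplying them by their least common denominator gives monomials with no common factor, of degree

$$D(A)=\max_{0\le i\le k}\sum_{j=1}^k a_{i,j}+\sum_{j=1}^k\max_{0\le i\le k}(-a_{i,j}).$$

This formula defines $D(M)$ for every real $k\times k$ matrix $M$. A sum of maxima is a maximum of sums, so there is a finite set $\mathcal L$ of linear forms with integer coefficients such that

$$d_n=D(A^n),\qquad D(M)=\max_{L\in\mathcal L}L(M).\tag{1.2}$$

In particular, $D$ is Lipschitz and positively homogeneous. Moreover,

$$D(M)>0\quad\text{for } M\ne0.\tag{1.3}$$

Indeed, the $k+1$ maxima defining $D(M)$ are nonnegative. If they all vanish, then $M$ has entries $\ge0$ and row sums $\le 0$, so $M=0$.

Our purpose is to give an elementary proof of the following result.

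**Theorem 1.1** (Bedford and Kim [BK]). *Let $A$ be a nonsingular $k\times k$ integer matrix.*

*(i) If $\bar\lambda/\lambda$ is a root of unity whenever $\lambda$ is an eigenvalue of $A$ with $|\lambda|\ge1$, then $\{d_n\}$ satisfies a linear recurrence.*

*(ii) If the only eigenvalues of maximal modulus are two simple conjugate eigenvalues $\lambda,\bar\lambda$, and $\bar\lambda/\lambda$ is not a root of unity, then $\{d_n\}$ satisfies no linear recurrence.*

The harder part is (ii), for which see also [HP, Proposition 7.6]. The proofs in [HP] and [BK], and the extension to higher codimension by Lin and Wulcan [LW], compare the degrees with an auxiliary recurrent sequence. They then use the fact that two recurrent sequences agree on an eventually periodic set of indices. That fact is the Skolem–Mahler–Lech theorem, which is proved by $p$-adic methods.

Nguyen [N] obtains the stronger conclusion that $\sum d_nz^n$ has a natural boundary. He reduces to a function on the circle, uses the jumps of its derivative to show that infinitely many of its Fourier coefficients are nonzero, and finishes with Skolem–Mahler–Lech.

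We use the same reduction to the circle as [N], but then we only count corners. The limit function has a finite, nonempty set of corners, while a recurrence would make each corner produce another. This needs no Skolem–Mahler–Lech theorem, Fourier series or generating functions. Beyond linear algebra and calculus, the only input is that the orbits of an irrational rotation are dense. Following a singularity along such an orbit is a known device in other settings; see Damanik and Killip [DK] and Breuer and Simon [BS, §7].

Part (i) is proved in §2. The argument there is that of [BK], shortened by dropping the cell decomposition and the division into cases. The new argument, for part (ii), is in §3.

## §2. Monomial mappings: existence of a recurrence for $d_n$

**Proposition 2.1.** *Suppose that $q\ge1$ and that each eigenvalue of $A^q$ either is real and $\ge1$ or has modulus $<1$. Let $x^k-\sum_{j=1}^k b_jx^{k-j}$ be the characteristic polynomial of $A^q$. Then $d_n=\sum_{j=1}^k b_jd_{n-jq}$ for all large $n$.*

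*Proof.* Fix $\nu$ with $0\le\nu<q$. For $L,L'\in\mathcal L$, the Jordan form of $A^q$ gives

$$u_\ell:=(L-L')(A^{\nu+q\ell})=\sum_{\mu}p_\mu(\ell)\,\mu^\ell+o(1)\qquad(\ell\to\infty),$$

where $\mu$ runs over the real eigenvalues $\ge1$ of $A^q$ and the $p_\mu$ are real polynomials. If every $p_\mu$ is zero, then the integers $u_\ell$ tend to $0$, so they eventually vanish. Otherwise $u_\ell\sim c\,\ell^s\mu^\ell$, where $\mu$ is the largest eigenvalue with $p_\mu\neq0$ and $c\,\ell^s$ is the leading term of $p_\mu(\ell)$. Either way, the sign of $u_\ell$ is eventually constant.

Since $\mathcal L$ is finite, a single form $L_\nu$ therefore attains the maximum $D(A^n)$ for all large $n\equiv\nu \pmod q$. By the Cayley–Hamilton theorem, $A^n=\sum_j b_jA^{n-jq}$ for $n\ge kq$. Applying $L_\nu$ gives the stated recurrence for large $n\equiv \nu\pmod q$, and $\nu$ was arbitrary. $\square$

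## §3. Monomial mappings: nonexistence of a recurrence for $d_n$

A *sinusoid* will mean a function $a\cos t+b\sin t$, with $a,b\in\mathbf R$, on the circle $\mathbf T=\mathbf R/2\pi\mathbf Z$. Translates and real linear combinations of sinusoids are sinusoids. We call $t\in\mathbf T$ a *corner* of a function $g$ if there is no neighborhood of $t$ on which $g$ equals a sinusoid.

**Lemma 3.1.** *If $g$ is the maximum of finitely many sinusoids and $g>0$ on $\mathbf T$, then its set of corners is finite and nonempty.*

*Proof.* Two distinct sinusoids agree at only two points of $\mathbf T$. So at each point outside a finite set, one of the given sinusoids is strictly larger than the others, and $g$ equals it nearby.

A sinusoid $h$ satisfies $h''=-h$, so it has no local minimum at which it is positive. Hence any point where $g$ attains its minimum is a corner. $\square$

**Proposition 3.2.** *Suppose that the only eigenvalues of $A$ of maximal modulus are $\lambda=re^{i\theta}$ and $\bar\lambda$, that they are simple, and that $\theta/\pi$ is irrational. Then $\{d_n\}$ satisfies no linear recurrence.*

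*Proof.* Let $P$ be the spectral projection of $A$ for $\lambda$, so that

$$r^{-n}A^n=M(n\theta)+o(1),\qquad\text{where } M(t):=e^{it}P+e^{-it}\bar P.$$

The real matrix $M(t)$ is never zero, since $P\ne0$ and the columns of $P$ and $\bar P$ lie in different eigenspaces. Its entries are sinusoids. By (1.2) and (1.3), Lemma 3.1 applies to the continuous function $g(t):=D(M(t))$. Since $D$ is Lipschitz and positively homogeneous,

$$r^{-n}d_n=g(n\theta)+o(1).\tag{3.1}$$

Suppose that (1.1) holds. Given $t\in\mathbf T$, the irrationality of $\theta/\pi$ provides a sequence of integers $n\to\infty$ along which $n\theta\to t$ in $\mathbf T$. Divide (1.1) by $r^n$ and pass to the limit along this sequence, using (3.1). We obtain

$$g(t)=\sum_{j=1}^m c_jr^{-j}\,g(t-j\theta)\qquad\text{for all } t\in\mathbf T.\tag{3.2}$$

If none of $t-\theta,\dots,t-m\theta$ is a corner, then (3.2) shows that $g$ is a sinusoid near $t$. Thus every corner $t$ yields a corner $t-j\theta$ with $j\ge1$. Starting from one corner $t_0$ and repeating, we get corners $t_0-n_\ell\theta$ with $n_1<n_2<\cdots$. These points are distinct because $\theta/\pi$ is irrational. This contradicts Lemma 3.1. $\square$

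*Proof of Theorem 1.1.* In case (i), choose $N\ge1$ such that $\bar\lambda^N=\lambda^N$ for every eigenvalue with $|\lambda|\ge1$. For these eigenvalues $\lambda^{2N}=|\lambda|^{2N}\ge1$, so Proposition 2.1 applies with $q=2N$. In case (ii), $\bar\lambda/\lambda=e^{-2i\theta}$ is not a root of unity, so $\theta/\pi$ is irrational and Proposition 3.2 applies. $\square$

**Remark.** The same proof covers multiple eigenvalues $\lambda,\bar\lambda$, which are allowed in [BK, Proposition 3.1]. If the largest Jordan block for $\lambda$ has size $s+1$, replace $P$ by $\lambda^{-s}(A-\lambda I)^sP/s!$, and divide by $n^sr^n$ in place of $r^n$. The new matrix is nonzero and its columns lie in the $\lambda$-eigenspace, so again $g>0$. Since $(n-j)^s/n^s\to1$, we again reach (3.2).

**Example of Hasselblatt and Propp.** The map $(x_1,x_2)\mapsto(x_1x_2^2,\;x_2/x_1^2)$ from [HP] has $\lambda=1+2i$. The ratio $\bar\lambda/\lambda=-(3+4i)/5$ is not an algebraic integer, hence not a root of unity. Here

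$$M(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix},\qquad g(t)=\max\{\cos t+2|\sin t|,\ 2|\sin t|,\ -2\cos t\},$$

a function which also appears in [BDJ]. Its corners are $0$, $\pm\pi/2$ and $\pm3\pi/4$. No point $-j\theta$ with $j\ge1$ is among them, so every identity of the form (3.2) fails near $t=0$.
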